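\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{stmt}[thm]{Statement}
\newtheorem{openQuestion}{Open Question}[section]
\numberwithin{equation}{section}

\newcommand{\0}{\emptyset}
\newcommand{\upto}{\mathbin{\!\restriction\!}}
\newcommand{\leT}{\le_{\rm T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IDH}{\mathbf{ID}_{1/2}}
\newcommand{\RCA}{\mathbf{RCA}_0}

\title{Intrinsic density without randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astor asked whether every non-high set with intrinsic density $\frac12$ computes a 1-random set. We show that the answer is no, and determine exactly how much Kolmogorov complexity such a set is guaranteed to provide. Every non-high set $A$ with intrinsic density strictly between 0 and 1 satisfies $C(A\upto n)-2\log\log n\to\infty$. Conversely, for every computable $h$ tending to infinity, there is a low set $A$ with intrinsic density $\frac12$ such that \emph{every} set $B$ computable from $A$ has $C(B\upto n)\le 2\log\log n+h(n)$ infinitely often. The set $A$ can even be made normal under every computable sampling.

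We also show that the existence of sets with intrinsic density $\frac12$ is a new principle of reverse mathematics: it has an $\omega$-model consisting of low sets of effective Hausdorff dimension 0, but does not follow from $\mathbf{DNR}$.
\end{abstract}

\maketitle

\section{Introduction}

Von Mises proposed to call a sequence random if its limiting frequencies survive every admissible selection of a subsequence. Properties of this kind, now called stochasticity notions, have long been known to be weaker than Martin-L\"of randomness (1-randomness); see \cite{dhBook}. However, a sequence may fail to be random and still have randomness that an algorithm can recover. For computability theory, the natural question is therefore whether randomness can be \emph{computed} from stochasticity.

We study this question for selections that may visit positions in any order, but do not look at the bits they select. The resulting notion was introduced by Astor \cite{dirPaper}. Write $\rho_n(S)=|S\cap[0,n)|/n$, and let $\rho(S)=\lim_n\rho_n(S)$ when this limit exists.

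\begin{defn}
A set $A\subseteq\omega$ has \emph{intrinsic density} $\alpha$ if $\rho(\pi(A))=\alpha$ for every computable permutation $\pi$. We call this density \emph{intermediate} if $0<\alpha<1$.
\end{defn}

\begin{prop}[{\cite[Section~4]{dirPaper}}]\label{prop:injection}
A set $A$ has intrinsic density $\alpha$ if and only if $\rho(p^{-1}(A))=\alpha$ for every computable injection $p:\omega\to\omega$.
\end{prop}

In \cite{idcPaper}, Astor proved that an infinite, co-infinite set with an intrinsic density is high or computes a diagonally non-computable (DNC) function, and that for density 0 this characterizes the degrees. For density $\frac12$, a gap remained. Such sets exist in all high and all 1-random degrees, since these contain Schnorr random sets \cite{randomDegrees}. Astor asked which degrees contain them and, specifically, whether every non-high set with intrinsic density $\frac12$ computes a 1-random set \cite[Open Questions~2.1 and~2.2]{idcPaper}.

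Justin Miller \cite{intermediate} later showed that, for almost every $\alpha$, some set with intrinsic density $\alpha$ computes no set random for the Bernoulli measure with parameter $\alpha$. His examples are built from 1-random sets, and do not address $\alpha=\frac12$. Ko and Miller \cite{koMiller} compared intrinsic density with other forms of stochasticity at the level of sets. For adaptive selection rules, strong bounds on complexity are known: Mises--Wald--Church stochastic sequences cannot have complexity $O(\log n)$ \cite{merkle}, and Kolmogorov--Loveland stochastic sequences have effective Hausdorff dimension 1 \cite{KL}.

We answer Astor's second question negatively, and find the exact amount of complexity that intermediate intrinsic density guarantees in a non-high degree. Our counterexample has the following stronger property.

\begin{defn}
A set $A$ is \emph{intrinsically normal} if, for every computable injection $p$, the sequence $A(p(0))A(p(1))\cdots$ is normal; that is, when it is cut into blocks of any fixed length $\ell$, each possible block has limiting frequency $2^{-\ell}$.
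\end{defn}

In Section~\ref{sec:complexity}, we prove that every non-high set $A$ with intermediate intrinsic density satisfies
\begin{equation*}
C(A\upto n)-2\log\log n\longrightarrow\infty
\end{equation*}
(Theorem~\ref{thm:lower}). Our main result, Theorem~\ref{thm:main}, is that no Turing reduction can improve on this. Given any computable $h$ tending to infinity, there is a low, intrinsically normal set $A$ such that every $B\leT A$ satisfies
\begin{equation*}
C(B\upto n)\le 2\log\log n+h(n)\quad\text{for infinitely many $n$.}
\end{equation*}
For slow-growing $h$, this $A$ computes no 1-random set, no set of positive dimension, and no Church stochastic set. The proof occupies Sections~\ref{sec:large} and~\ref{sec:degrees}, and rests on a Helly-type theorem for closed subsets of Cantor space. We also adapt a theorem of Beros, Khan, and Kjos-Hanssen \cite{EBI} to show that dimension 1 is not enough to compute a set with intermediate intrinsic density. As for Astor's first question, we do not identify these degrees with a previously studied class; our results show that they lie strictly inside his gap, and cut across the hierarchy of effective dimension. Section~\ref{sec:reverse} gives the corresponding separations in reverse mathematics.

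Our notation follows \cite{dhBook}. We identify sets with binary sequences, write $A\upto n$ for the first $n$ bits of $A$, and write $[\sigma]$ for the class of sequences extending $\sigma$. The $e$-th Turing functional is $\Phi_e$, and $C$ is plain Kolmogorov complexity. The effective Hausdorff dimension of $B$ is $\liminf_n C(B\upto n)/n$. Finite sets are given by canonical indices, and $\log$ has base 2. Throughout, $N_k=2^{2^k}$, so that $\log\log N_k=k$.

\section{Intrinsic density and Kolmogorov complexity}\label{sec:complexity}

We use non-highness only through a standard device (compare \cite{randomDegrees}) for putting computable time bounds on searches.

\begin{lem}\label{lem:time}
Let $X$ be non-high, and let $R(k,s)$ be an $X$-computable relation such that $R(k,s)$ implies $R(k,s+1)$. If $(\exists s)R(k,s)$ holds for infinitely many $k$, then there is a computable $b$ such that $R(k,b(k))$ holds for infinitely many $k$.
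\end{lem}
\begin{proof}
Let $t(i)$ be the least $s$ such that $R(k,s)$ holds for some $k\in[i,s]$. Then $t$ is total and $X$-computable. A non-high set computes no function dominating all computable functions \cite{martin66}, so some increasing computable $b$ has $b(i)\ge t(i)$ for infinitely many $i$. For each such $i$, some $k\ge i$ satisfies $R(k,b(i))$, and hence $R(k,b(k))$.
\end{proof}

\begin{lem}\label{lem:constant}
Let $A$ be non-high, with intermediate intrinsic density. Let $j\mapsto F_j$ be a partial computable sequence of finite sets, with $|F_j|\ge2^j$ whenever $F_j$ is defined. Then there are only finitely many $j$ such that $F_j$ is defined and $A$ is constant on $F_j$.
\end{lem}
\begin{proof}
Suppose not. Passing to the complement if necessary, we may assume that $F_j\subseteq A$ infinitely often. Apply Lemma~\ref{lem:time} to the relation ``$F_j$ converges within $s$ steps to a subset of $A$''. Let $G_j$ consist of the first $2^j$ elements of $F_j$ if $F_j$ converges within $b(j)$ steps, and let $G_j=[0,2^j)$ otherwise. This sequence is total computable, and $G_j\subseteq A$ for infinitely many $j$.

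Let $\alpha<1$ be the intrinsic density of $A$. Fix $d$ with $1-2^{1-d}>\alpha$, and a residue class modulo $d$ containing infinitely many such $j$. Let $p$ list, without repetition, the elements of the sets $G_j$ for $j$ in this class, in order of increasing $j$. On finishing $G_j$, it has listed $N\ge2^j$ numbers, fewer than $2^{j-d+1}$ of which lie outside $G_j$. If $G_j\subseteq A$, then $\rho_N(p^{-1}(A))\ge1-2^{1-d}$. This contradicts Proposition~\ref{prop:injection}.
\end{proof}

\begin{lem}\label{lem:lists}
Let $X$ be non-high, let $a,c\in\omega$, and suppose that $C(X\upto n)<a\log\log n+c$ for infinitely many $n$. Then there is a computable sequence of sets $E_k$ of strings of length $N_k$, with $|E_k|\le2^{a(k+1)+c}$, such that $X\upto N_k\in E_k$ for infinitely many $k$.
\end{lem}
\begin{proof}
Let $V_k$ be the set of length-$N_k$ prefixes of strings of complexity less than $a(k+1)+c$. These sets are uniformly c.e.\ and obey the size bound. If the hypothesis holds at some $n\in[N_k,N_{k+1})$, then $X\upto N_k\in V_k$. Now use Lemma~\ref{lem:time} to bound the enumeration time.
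\end{proof}

A single set $F_j$ can rule out about $\log n$ candidates for $A\upto n$, and about $\log n$ values of $j$ are available for this purpose. This accounts for the coefficient 2 below.

\begin{thm}\label{thm:lower}
If $A$ is non-high and has intermediate intrinsic density, then
\begin{equation*}
\lim_{n\to\infty}\bigl(C(A\upto n)-2\log\log n\bigr)=\infty.
\end{equation*}
\end{thm}
\begin{proof}
Otherwise, Lemma~\ref{lem:lists} applies with $a=2$ and some $c$. For $k\ge2$, divide $E_k$ into $2^{k+c+3}$ batches, possibly empty, of at most $2^{k-1}$ strings each. Label the batches by the pairs $(i,j)$ with $i<2^{c+5}$ and $2^{k-2}<j\le2^{k-1}$. Note that $j$ determines $k$.

Given the batch labeled $(i,j)$, call two positions below $N_k$ equivalent if no string in the batch has different bits at them. There are at most $2^{2^{k-1}}$ equivalence classes, so we can find a class $F_{i,j}$ of size at least $N_k/2^{2^{k-1}}\ge2^j$. Every string in the batch is constant on $F_{i,j}$. Since $A\upto N_k\in E_k$ infinitely often, there is an $i$ such that $A$ is constant on $F_{i,j}$ for infinitely many $j$. This contradicts Lemma~\ref{lem:constant}.
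\end{proof}

Non-highness cannot be dropped: the ultracompressible computably random sets of Lathrop and Lutz \cite{lathropLutz} have intrinsic density $\frac12$, but satisfy $C(A\upto N_k)=O(\log k)$.

We next show that Theorem~\ref{thm:lower} has no converse, even for much larger complexity. A set is \emph{effectively bi-immune} if there is a computable $g$ such that $|W_e|\le g(e)$ whenever the c.e.\ set $W_e$ is contained in the set or in its complement. Taking $F_j$ to be the first $2^j$ elements enumerated into $W_j$, and padding indices, we see from Lemma~\ref{lem:constant} that every non-high set with intermediate intrinsic density is effectively bi-immune. Beros, Khan, and Kjos-Hanssen \cite{EBI} showed that arbitrarily slow-growing DNC functions can fail to compute such a set. We need a non-high example, so we give a variant of their argument, with Ramsey's theorem replacing their fusion step.

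\begin{thm}\label{thm:dnc}
For every computable, nondecreasing, unbounded $h\ge2$, there is a low DNC function $f<h$ that computes no set with intermediate intrinsic density.
\end{thm}
\begin{proof}
We force with bushy trees (see \cite{bushy}), using only strings $\sigma$ with $\sigma(i)<h(i)$ for all $i$. Let $w$ be a function with positive integer values. An upward-closed set $D$ of strings is \emph{$w$-big above $\sigma$} if there is a finite tree with root $\sigma$ and leaves in $D$, in which each non-leaf $\tau$ has at least $w(|\tau|)$ children. Otherwise, it is \emph{$w$-small}. Induction on trees gives the usual facts:
\begin{itemize}
\item[(B1)] If $D_1\cup\dots\cup D_t$ is $(w_1+\dots+w_t)$-big above $\sigma$, then some $D_i$ is $w_i$-big above $\sigma$.
\item[(B2)] If $D$ is $w$-big and $B$ is $w$-small above $\sigma$, then $B$ is $w$-small above some extension of $\sigma$ in $D$.
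\end{itemize}

A condition is a triple $(\sigma,B,w)$, where $w\le h(|\sigma|)$ is a constant and $B$ is an upward-closed c.e.\ set that is $w$-small above $\sigma$. Extensions lengthen $\sigma$ and enlarge $B$. The function $f$ will be the union of the strings $\sigma$, and so has no prefix in any $B$. We begin with the empty string, the set of non-DNC strings, and $w=2$. Before each step, we use (B2) to lengthen $\sigma$ so that $h(|\sigma|)\ge2w$.

To decide the jump, let $D=\{\xi:\Phi_e^\xi(e)\downarrow\}$. If $D$ is $w$-big above $\sigma$, we extend into $D$ by (B2). If not, we pass to $(\sigma,B\cup D,2w)$.

Now define a partial computable sequence $F_j$ as follows. View $j$ as coding a triple $(e,\sigma,w)$, with each triple having infinitely many codes. Search for a set $F$ of size $2^j$ such that
\begin{equation*}
D_F=\{\xi:\Phi_e^\xi\text{ is defined and constant on }F\}
\end{equation*}
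is $w$-big above $\sigma$, and let $F_j$ be the first one found. Given a condition $(\sigma,B,w)$ and an index $e$, choose a new code $j$ for $(e,\sigma,w)$. If $F_j$ is defined, we extend into $D_{F_j}$ by (B2).

Suppose that $F_j$ is undefined. Let $N=2^j$, and choose $L\ge|\sigma|$ with $h(L)\ge w(4^N+1)$. Put $w^*(i)=w$ for $i<L$, and $w^*(i)=w4^N$ for $i\ge L$. By Ramsey's theorem, choose $M$ so that every coloring of the $N$-element subsets of $[0,M)$ by sets of length-$L$ strings has a homogeneous set of size $2N$. We claim that
\begin{equation*}
D=\{\xi:|\xi|\ge L\text{ and }\Phi_e^\xi(i)\downarrow\in\{0,1\}\text{ for all }i<M\}
\end{equation*}
is $w^*$-small above $\sigma$.

Otherwise, take a tree witnessing that it is big. Color $F$ by the set of length-$L$ strings above which $D_F$ is $w$-big, and let $G$ be homogeneous of size $2N$. Consider a node $\tau$ of length $L$ in the tree. By (B1), one of the $4^N$ possible outputs on $G$ is produced by a set of strings that is $w$-big above $\tau$. This output is constant on some $N$-element subset of $G$, so $\tau$ belongs to the common color. Thus, for any $N$-element $F\subseteq G$, the set $D_F$ is $w$-big above every such $\tau$, and hence above $\sigma$. This makes $F_j$ defined, a contradiction.

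It follows that $B\cup D$ is $(w+w^*)$-small above $\sigma$. Since $w+w^*\le h$ from level $|\sigma|$ on, (B2) gives an extension $\xi$ of length at least $L$ such that $(\xi,B\cup D,w(4^N+1))$ is a condition. This condition ensures that $\Phi_e^f$ is not a set.

All of these steps are computable from $\0'$, so $f$ is low. We treat each $e$ infinitely often. Every set computable from $f$ is then non-high and constant on infinitely many $F_j$, and Lemma~\ref{lem:constant} applies.
\end{proof}

Greenberg and Miller \cite{greenbergMiller} found an $h$ as above such that every DNC function bounded by $h$ computes a set of effective Hausdorff dimension 1. Therefore:

\begin{cor}\label{cor:dimOne}
There is a low set of effective Hausdorff dimension 1 that computes no set with intermediate intrinsic density.
\end{cor}

\section{Large classes}\label{sec:large}

We will build our main example by forcing with $\Pi^0_1$ classes. Classes of positive measure are too general for this, since some of them contain only 1-random sets. Instead, we use classes that contain, roughly, what is left of a clopen set after a bounded number of frequency tests have been applied at each scale $2^j$. The tests may examine arbitrarily distant positions, and need not be chosen computably.

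Let $\lambda$ be the uniform measure on $2^\omega$, with expectation $\E$. For finite $T\subseteq\omega$, let $\chi_T(X)=(-1)^{|X\cap T|}$. An \emph{$m$-family} is a finite family $\F$ of pairwise disjoint, nonempty sets of size at most $m$. We write
\begin{equation*}
S_\F=\sum_{T\in\F}\chi_T;
\end{equation*}
under $\lambda$, this is a sum of $|\F|$ independent fair signs.

\begin{defn}
Let $m\ge1$. An \emph{$m$-penalty of scale $j$} is a function $g:2^\omega\to[0,1]$ such that $\E g\le2^{-2^j/m}$ and $g$ is a function of $S_\F$ for some $m$-family $\F$ with $|\F|\le2^j$.

An \emph{$m$-weight} is a function $q=v-\sum_i g_i$, where $v:2^\omega\to[0,1]$ depends on at most $m$ coordinates, and the $g_i$ are finitely many $m$-penalties, at most $m$ of each scale. We say that $q$ is \emph{below} a clopen set $Q$ if $q\le0$ outside $Q$.

For clopen $Q$, let $\kappa_m(Q)$ be the supremum of $\E q$ over all $m$-weights below $Q$. For closed $P$, let $\kappa_m(P)$ be the infimum of $\kappa_m(Q)$ over all clopen $Q\supseteq P$. We call $P$ \emph{$m$-large} if $\kappa_m(P)\ge1/m$, and \emph{large} if it is $m$-large for some $m$.
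\end{defn}

The quantity $\kappa_m(P)$ is nondecreasing in both $m$ and $P$, so $P$ is large exactly when $\kappa_m(P)>0$ for some $m$. The whole space is large, and large classes are nonempty.

We regard a weight as given together with its decomposition. Write $q=q^{\le J}-q^{>J}$, where $q^{>J}\ge0$ is the sum of the penalties of scale greater than $J$. Then $q^{\le J}$ depends on at most $m^22^{J+1}$ coordinates, and
\begin{equation*}
\E q^{>J}\le\eps_m(J):=m\sum_{j>J}2^{-2^j/m}.
\end{equation*}
Note that $\eps_m(J)\le m2^{-2^J/m}$ once $2^J\ge m$. We will use two operations on $m$-weights.
\begin{itemize}
\item{} [Averaging] The conditional expectation of $q$ given the first $s$ bits is an $m$-weight. Indeed, given these bits, the $\chi_T$ with $T\in\F$ and $T\not\subseteq[0,s)$ are still independent fair signs. Hence a function of $S_\F$ averages to a function of $S_{\F'}$ with the same mean, where $\F'=\{T\in\F:T\subseteq[0,s)\}$.
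\item{} [Lowering by $\gamma\ge0$] Replacing $v$ by $\max(v-\gamma,0)$ gives an $m$-weight $q'$ with $q'\le\max(q-\gamma,0)$ and $\E q'\ge\E q-\gamma$.
\end{itemize}

\begin{lem}\label{lem:effective}
For $\Pi^0_1$ classes $P$, the statement ``$P$ is $m$-large'' is $\Pi^0_1$, uniformly in $m$ and an index for $P$.
\end{lem}
\begin{proof}
By compactness, $\kappa_m(P)=\inf_t\kappa_m(P_t)$ for any decreasing clopen approximation $(P_t)$ to $P$. It therefore suffices to show that $\kappa_m(Q)$ is a computable real, uniformly in $m$ and the clopen set $Q$.

Suppose that $Q$ depends on the first $s$ bits. By averaging, we need only consider weights $q$ built from these bits. For such $q$, we have $q^{>J}\le\gamma:=2^s\eps_m(J)$ everywhere. If $q$ is below $Q$, then lowering $q^{\le J}$ by $\gamma$ gives a weight below $Q$ with mean at least $\E q-\gamma$. Thus, up to an error $\gamma$ that tends effectively to 0, we may also restrict to scales at most $J$. There are then finitely many choices for the families and for the coordinates of $v$. For each choice, maximizing $\E q$ is a finite linear program with real algebraic coefficients, which can be solved effectively.
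\end{proof}

The next two lemmas allow us to decide open properties and to impose laws of large numbers.

\begin{lem}\label{lem:split}
Let $P$ be closed and $m$-large, and let $U$ be open. If $P\setminus U$ is not $2m$-large, then $P\cap[\sigma]$ is large for some $\sigma$ with $[\sigma]\subseteq U$.
\end{lem}
\begin{proof}
Choose a clopen $Q\supseteq P\setminus U$ with $\kappa_m(Q)\le\kappa_{2m}(Q)<\frac1{2m}$. By compactness, $P\subseteq Q\cup U_0$ for some clopen $U_0\subseteq U$. Fix $s$ such that $Q$ and $U_0$ depend on the first $s$ bits. Let $P_t\subseteq Q\cup U_0$ be clopen sets decreasing to $P$, and let $q_t$ be an $m$-weight below $P_t$ with $\E q_t>\frac3{4m}$.

The average of $q_t$ given the first $s$ bits is below $Q\cup U_0$. It must exceed $\frac1{4m}$ somewhere on $U_0$; otherwise, lowering it by $\frac1{4m}$ would give an $m$-weight below $Q$ with mean greater than $\frac1{2m}$. Hence some $\sigma$ of length $s$ has $[\sigma]\subseteq U_0$ and $\E(1_{[\sigma]}q_t)\ge\delta:=2^{-s}/(4m)$. Fix a $\sigma$ that works for infinitely many $t$, and a $J$ with $\eps_m(J)\le\delta/2$. For these $t$, the function
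\begin{equation*}
1_{[\sigma]}\max(q_t^{\le J},0)-q_t^{>J}
\end{equation*}
is an $m'$-weight, where $m'=s+m^22^{J+1}$. It is below $P_t\cap[\sigma]$ and has mean at least $\delta/2$. Therefore $\kappa_{m'}(P\cap[\sigma])\ge\delta/2$.
\end{proof}

\begin{lem}\label{lem:frequency}
Let $P$ be large, let $d\ge1$, and let $T_0,T_1,\dots$ be a finite or infinite sequence of pairwise disjoint, nonempty sets of size at most $d$. Let $H_J$ be the class of all $X$ such that
\begin{equation}\label{eq:balanced}
\Bigl|\sum_{i<N}\chi_{T_i}(X)\Bigr|\le\frac Nd
\end{equation}
whenever $N>2^J$, $T_{N-1}$ exists, and $N=a2^u$ for some $a\in[d,2d)$ and $u\in\omega$. Then $P\cap H_J$ is large for some $J$.
\end{lem}
\begin{proof}
Say that $P$ is $m$-large. At most $d$ of the relevant $N$ lie in $(2^{j-1},2^j]$. By Hoeffding's inequality, \eqref{eq:balanced} fails for such an $N$ with probability at most $2e^{-2^j/(4d^2)}$, which is at most $2^{-2^j/(4d^2)}$ for large $j$. The indicator of this failure is then a $4d^2$-penalty of scale $j$. Choose $J$ so that this holds for all $j>J$, and so that $\eps_{4d^2}(J)\le\frac1{2m}$.

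Let $Q\supseteq P\cap H_J$ be clopen. By compactness, there are a clopen $Q'\supseteq P$ and finitely many instances of \eqref{eq:balanced} such that $Q$ contains every member of $Q'$ satisfying these instances. Subtracting the corresponding indicators from an $m$-weight below $Q'$ gives an $(m+4d^2)$-weight below $Q$, and reduces the mean by at most $\frac1{2m}$. Thus $\kappa_{m+4d^2}(P\cap H_J)\ge\frac1{2m}$.
\end{proof}

Consecutive numbers of the form $a2^u$ have ratio at most $1+1/d$. So, if the sequence $(T_i)$ is infinite, every $X\in H_J$ satisfies
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\frac1N\Bigl|\sum_{i<N}\chi_{T_i}(X)\Bigr|\le\frac2d.
\end{equation}

We now come to the central point. However $2^\omega$ is divided into $2^n$ cells, a random sample of $O(\log^2n)$ cells looks nearly uniform to our frequency tests. A direct union bound cannot show this, as there is no bound on the positions that a test may examine. We first use a form of Chang's lemma \cite{chang} to show that few positions matter to any one cell; we include the short proof.

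\begin{lem}\label{lem:chang}
Let $\lambda(D)>0$, $a\ge1$, and $\eta>0$. The union of all sets $T$ with $1\le|T|\le a$ and $|\E(\chi_T\mid D)|\ge\eta$ has at most $2a\eta^{-2}\ln(1/\lambda(D))$ elements.
\end{lem}
\begin{proof}
Let $T_1,\dots,T_d$ be such sets, linearly independent as vectors over the two-element field. Then the $\chi_{T_i}$ are independent fair signs. Choose signs so that $Z=\sum_i\pm\chi_{T_i}$ has $\E(Z\mid D)\ge d\eta$. By Jensen's inequality,
\begin{equation*}
e^{d\eta^2}\le\E(e^{\eta Z}\mid D)\le\frac{\E e^{\eta Z}}{\lambda(D)}\le\frac{e^{d\eta^2/2}}{\lambda(D)},
\end{equation*}
so $d\le2\eta^{-2}\ln(1/\lambda(D))$. When $d$ is maximal, every $T$ in the statement is a symmetric difference of some of the $T_i$, and so is contained in their union.
\end{proof}

The positions that matter still depend on the sample. We handle this by describing each test in terms of a few of the sampled cells, as in the sample compression arguments of Littlestone and Warmuth \cite{compression}.

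\begin{lem}\label{lem:sample}
Fix $m\ge1$, $a\ge2m$, $c\ge4m$, and $\delta>0$. Let $n$ be sufficiently large, and put $r=\lceil c\log n\rceil$ and $K=r^2$. Given any partition of $2^\omega$ into at most $2^n$ clopen cells, draw cells $D_1,\dots,D_K$ independently according to their measures, and let
\begin{equation*}
\nu=\frac1K\sum_{k=1}^K\lambda(\,\cdot\mid D_k).
\end{equation*}
With probability at least $\frac34$, both of the following hold:
\begin{enumerate}
\item $|\E_\nu\chi_T|\le\delta$ whenever $1\le|T|\le a$;
\item $\E_\nu S_\F^2\le10m\bigl(|\F|+|\F|^2/r\bigr)$ for every $m$-family $\F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R(D)$ be the union in Lemma~\ref{lem:chang}, with $\eta=1/r$, and let $R=\bigcup_kR(D_k)$. Then
\begin{equation}\label{eq:irrelevant}
|\E_\nu\chi_T|<1/r\quad\text{whenever $|T|\le a$ and $T\not\subseteq R$.}
\end{equation}
Except with probability at most $K2^{-n}$, each $D_k$ has measure at least $4^{-n}$, and hence $|R(D_k)|\le3ar^2n\le n^2$.

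A \emph{name} is a pair $(k,i)$ with $1\le k\le K$ and $1\le i\le n^2$. It \emph{mentions} the $k$-th draw, and denotes the $i$-th element of $R(D_k)$, if there is one. There are at most $n^3$ names. Outside the exceptional event just described, every element of $R$ has a name.

For (1), fix a nonempty set of at most $a$ names, and condition on the draws that it mentions. Suppose that it denotes a set $T$, which is now fixed. For the other draws, the variables $\E(\chi_T\mid D_k)$ are independent, have mean 0, and lie in $[-1,1]$. Their sum exceeds $\delta K/2$ in absolute value with probability at most $2e^{-\delta^2K/8}$. The mentioned draws contribute at most $a\le\delta K/2$. There are at most $n^{3a}$ such sets of names, and $K\ge\log^2n$, so with probability tending to 1, (1) holds for all $T\subseteq R$. For the remaining $T$, it follows from \eqref{eq:irrelevant}.

For (2), fix a list of $\ell$ nonempty sets of at most $m$ names each, where $1\le\ell\le r$. Since $r\ge4m\log n$, there are at most $rn^{3mr}\le2^K$ such lists. Condition on the at most $mr$ draws mentioned, and suppose that the list denotes an $m$-family $\G$ with $\ell$ members. Let $Z_k=\E(S_\G^2\mid D_k)/\ell$, so that $0\le Z_k\le r$. For the unmentioned draws, the $Z_k$ are independent. By Jensen's inequality, the mean of $e^{Z_k/4}$ is at most
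\begin{equation*}
\E e^{S_\G^2/(4\ell)}=\E_\zeta\E e^{\zeta S_\G/\sqrt{2\ell}}\le\E_\zeta e^{\zeta^2/4}=\sqrt2,
\end{equation*}
where $\zeta$ is a standard Gaussian variable. So these $Z_k$ have sum greater than $8K$ with probability at most $2^{K/2}e^{-2K}\le4^{-K}$. The mentioned draws contribute at most $mr^2=mK$. Taking the union over all lists, we find that with probability tending to 1,
\begin{equation}\label{eq:inside}
\E_\nu S_\G^2\le(m+8)|\G|
\end{equation}
for every $m$-family $\G$ consisting of at most $r$ subsets of $R$.

Now let $\F$ be any $m$-family with $|\F|\le r$, and let $\G$ consist of its members contained in $R$. The difference $S_\F^2-S_\G^2$ equals $|\F\setminus\G|$ plus at most $|\F|^2$ terms $\chi_{T\cup T'}$, each with $|T\cup T'|\le2m\le a$ and $T\cup T'\not\subseteq R$. By \eqref{eq:irrelevant} and \eqref{eq:inside},
\begin{equation*}
\E_\nu S_\F^2\le(m+8)|\F|+|\F|^2/r\le10m|\F|.
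\end{equation*}
Finally, if $|\F|>r$, then $S_\F/|\F|$ is the average of $S_\G/r$ over the $r$-element subfamilies $\G$ of $\F$. By convexity, $\E_\nu S_\F^2\le10m|\F|^2/r$.
\end{proof}

This gives our Helly-type theorem. To show that $2^n$ closed classes have large intersection, it is enough to examine them $O(\log^2n)$ at a time.

\begin{thm}\label{thm:helly}
Let $m\ge1$ and $c_m=2^{11}m^5$. For all sufficiently large $n$, the following holds. If $(P_\tau)_{\tau\in I}$ is a family of at most $2^n$ closed classes, and every subfamily of size at most $\lceil c_m\log n\rceil^2$ has $m$-large intersection, then $\bigcap_{\tau\in I}P_\tau$ is large.
\end{thm}
\begin{proof}
We first bound penalties by quadratic functions. Let $g$ be an $m$-penalty of scale $j$, with family $\F$, and let $N=2^j$. Each possible value $s$ of $S_\F$ has probability at least $2^{-|s|}/(N+1)$. This follows from the standard bound $\binom{\ell}{p\ell}\ge2^{\ell H(p)}/(\ell+1)$ with $\ell=|\F|$, since the binary entropy satisfies $H(p)\ge1-|2p-1|$. Hence $g\le(N+1)2^{|S_\F|-N/m}$. Using this where $|S_\F|\le N/(2m)$, and $g\le1$ elsewhere, we get
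\begin{equation}\label{eq:quadratic}
g\le\Bigl(\frac{2mS_\F}{N}\Bigr)^2+(N+1)2^{-N/(2m)}.
\end{equation}

Next we fix constants depending only on $m$. Let
\begin{equation*}
\beta_j=40m^32^{-j}+(2^j+1)2^{-2^j/(2m)},
\end{equation*}
and choose $J_0$ with $m\sum_{j>J_0}\beta_j\le\frac1{16m}$. Put $a=m^22^{J_0+1}$ and $\delta=2^{-a}/(8m^2(J_0+1))$. Given $n$, let $r=\lceil c_m\log n\rceil$, $K=r^2$, and $J=\lceil2\log n\rceil$. We take $n$ so large that Lemma~\ref{lem:sample} applies with $c=c_m$, that $J_0\le J\le3\log n$, and that
\begin{equation}\label{eq:tail}
2^{nK}\eps_m(J)\le m2^{nK-n^2/m}\le\frac1{16m}.
\end{equation}

We claim that if $\nu$ satisfies both conclusions of Lemma~\ref{lem:sample}, then
\begin{equation}\label{eq:fool}
\E_\nu q^{\le J}\ge\E q-\frac1{4m}\quad\text{for every $m$-weight $q$.}
\end{equation}
Indeed, $q^{\le J_0}$ depends on at most $a$ coordinates, and has absolute value at most $m(J_0+1)$. It is thus a linear combination of at most $2^a$ functions $\chi_T$ with $|T|\le a$, whose coefficients obey the same bound. By conclusion (1),
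\begin{equation*}
\E_\nu q^{\le J_0}\ge\E q^{\le J_0}-\frac1{8m}\ge\E q-\frac1{8m}.
\end{equation*}
By conclusion (2) and \eqref{eq:quadratic}, a penalty of scale $j$ has $\nu$-mean at most $\beta_j+40m^3/r$. The penalties with scales in $(J_0,J]$ therefore have total $\nu$-mean at most $\frac1{16m}+40m^4J/r\le\frac1{8m}$. This proves \eqref{eq:fool}.

We may assume that $I$ is nonempty. Let $Q\supseteq\bigcap_\tau P_\tau$ be clopen, and by compactness choose clopen sets $Q_\tau\supseteq P_\tau$ with $\bigcap_\tau Q_\tau\subseteq Q$. For each tuple $L\in I^K$, choose an $m$-weight $q_L$ below $\bigcap_{\tau\in L}Q_\tau$ with $\E q_L\ge\frac1{2m}$. Define
\begin{equation*}
u_\tau=\max\Bigl(0,\ \max_{L\ni\tau}q_L^{\le J}\Bigr),\qquad u=\min_{\tau\in I}u_\tau,\qquad z=\sum_{L\in I^K}q_L^{>J}.
\end{equation*}
Then $u-z$ is an $m'$-weight, where $m'=2^{nK}m^22^{J+1}$ does not depend on $Q$. It is below $Q$. For if $X\notin Q_\tau$, then every $L\ni\tau$ has $q_L^{\le J}(X)\le q_L^{>J}(X)\le z(X)$, and so $u(X)\le u_\tau(X)\le z(X)$. By \eqref{eq:tail}, $\E z\le\frac1{16m}$.

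It remains to bound $\E u$ from below. Partition $2^\omega$ into clopen cells indexed by $I$, so that $u=u_\tau$ on the cell with index $\tau$. Sample from this partition as in Lemma~\ref{lem:sample}. The mean of $\E_\nu u$ over all samples is $\E u$, so $\E_\nu u\le2\E u$ with probability at least $\frac12$. Hence some sample satisfies both this inequality and \eqref{eq:fool}. Let $L$ be the tuple of its indices. On each sampled cell we have $u\ge q_L^{\le J}$, and therefore
\begin{equation*}
2\E u\ge\E_\nu u\ge\E_\nu q_L^{\le J}\ge\frac1{2m}-\frac1{4m}.
\end{equation*}
Thus $\E(u-z)\ge\frac1{16m}$. As $Q$ was arbitrary, $\kappa_{m'}(\bigcap_\tau P_\tau)\ge\frac1{16m}$.
\end{proof}

\section{Intrinsic density in the low degrees}\label{sec:degrees}

We can now show that Theorem~\ref{thm:lower} is optimal, even up to Turing reducibility. The construction follows the pattern of the low basis theorem \cite{lowBasis}. Against each functional, we either force divergence or find a short description of some of its output. This alternative is familiar from work of Joseph Miller \cite{extracting} and Liu \cite{liu}; here, it is supplied by Theorem~\ref{thm:helly}.

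\begin{thm}\label{thm:main}
Let $h:\omega\to\omega$ be computable (or just $\0'$-computable), with $h(n)\to\infty$. There is a low, intrinsically normal set $A$ such that every set $B\leT A$ satisfies
\begin{equation*}
C(B\upto n)\le2\log\log n+h(n)
\end{equation*}
for infinitely many $n$. In particular, $A$ is non-high and has intrinsic density $\frac12$.
\end{thm}
\begin{proof}
A condition consists of a number $m$ and an index for an $m$-large $\Pi^0_1$ class $P$. By Lemma~\ref{lem:effective}, $\0'$ can recognize conditions. Starting from $2^\omega$, we use $\0'$ to build a sequence of conditions whose classes decrease, and take $A$ in their intersection. At each stage, given $(P,m)$, we perform one of the following tasks. Each task is performed infinitely often.

\emph{Deciding the jump at $e$.} Let $U=\{X:\Phi_e^X(e)\downarrow\}$. If $P\setminus U$ is $2m$-large, we pass to it. Otherwise, by Lemma~\ref{lem:split}, we can find a condition with class $P\cap[\sigma]$, where $[\sigma]\subseteq U$. In either case, $\0'$ learns whether $e\in A'$.

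\emph{Balancing the $e$-th sequence to accuracy $d$.} Let $T_0,T_1,\dots$ be the $e$-th partial computable sequence of finite sets. We stop it before the first term that diverges, is empty, has more than $d$ elements, or meets an earlier term. The classes $H_J$ of Lemma~\ref{lem:frequency} are then uniformly $\Pi^0_1$, and we can find a condition with class $P\cap H_J$.

\emph{Compressing $\Phi_e$.} For a binary string $\tau$, let $U_\tau$ be the open class of all $X$ such that $\Phi_e^X(i)\downarrow=\tau(i)$ for every $i<|\tau|$. Let $c=c_{2m}$. Given $k$, search for a set $L$ of at most $c^24^k$ strings of length $N_k$ such that
\begin{equation*}
P\setminus\bigcup_{\tau\in L}U_\tau\quad\text{is not $2m$-large,}
\end{equation*}
and let $L_k$ be the first one found. By Lemma~\ref{lem:effective}, the map $k\mapsto L_k$ is partial computable, with no oracle.

A member of $L_k$ can be described by a fixed program, followed by its position in $L_k$ written with exactly $2k+\lceil2\log c\rceil$ bits; the length of this second part determines $k$. So we can compute, from $e$ and our condition, a constant $d$ such that
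\begin{equation*}
C(\tau)\le2k+d\quad\text{whenever $L_k$ is defined and $\tau\in L_k$.}
\end{equation*}
For every sufficiently large $k$, one of the following holds.
\begin{itemize}
\item[(a)] $L_k$ is defined, and $P\cap[\sigma]$ is large for some $\sigma$ with $[\sigma]\subseteq\bigcup_{\tau\in L_k}U_\tau$.
\item[(b)] The class $P\setminus\bigcup_{|\tau|=N_k}U_\tau$ is large.
\end{itemize}
If $L_k$ is defined, then (a) holds by Lemma~\ref{lem:split}. If not, then (b) holds by Theorem~\ref{thm:helly}, applied with $2m$ and $n=N_k$ to the classes $P\setminus U_\tau$; note that $\lceil c\log N_k\rceil^2=c^24^k$. Using $\0'$, we search for a $k$ exceeding the current stage, with $h(N_k)\ge d$, together with a condition witnessing (a) or (b). We pass to this condition.

This completes the construction. The intersection of our classes is nonempty by compactness, and the tasks of the first kind make $A$ low.

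Let $p$ be a computable injection, and let $T\subseteq[0,\ell)$ be nonempty. The sets $T_i=\{p(\ell i+t):t\in T\}$ form a computable disjoint sequence, so $A$ satisfies \eqref{eq:limsup} for every $d\ge\ell$. Thus every nontrivial Fourier coefficient of the empirical distribution of the $\ell$-bit blocks of $A(p(0))A(p(1))\cdots$ tends to 0. This distribution therefore tends to the uniform one, and $A$ is intrinsically normal.

Finally, suppose that $B=\Phi_e^A$ is a set. Then we never used (b) when compressing $\Phi_e$. Hence, for infinitely many $k$, we ensured that $C(B\upto N_k)\le2k+h(N_k)$, as required.
\end{proof}

Recall that a set is \emph{Church stochastic} if it has frequency $\frac12$ along every infinite subsequence selected by a total computable rule that reads the bits in order, and decides whether to select each bit before seeing it.

\begin{cor}\label{cor:noRandom}
There is a low set with intrinsic density $\frac12$ that computes no set of positive effective Hausdorff dimension, no 1-random or Schnorr random set, and no Church stochastic set.
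\end{cor}
\begin{proof}
Take $A$ from Theorem~\ref{thm:main}, with $h(n)=\lfloor\log\log n\rfloor$ for $n\ge2$, and let $B\leT A$. Then $B$ has dimension 0, so it is not 1-random. Non-high Schnorr random sets are 1-random \cite{randomDegrees}, so $B$ is not Schnorr random either.

Lemma~\ref{lem:lists} gives computable sets $E_k$, with $|E_k|\le2^{3k+4}$, that contain $B\upto N_k$ infinitely often. For $N_{k-1}\le i<N_k$, predict $B(i)$ by a majority vote among the strings in $E_k$ extending $B\upto i$, predicting 0 in case of a tie. If $B\upto N_k\in E_k$, each error removes at least half of the voters, and one voter always remains. So we make at most $N_{k-1}+3k+4=o(N_k)$ errors below $N_k$. For some $b\in\{0,1\}$ and infinitely many such $k$, the rule ``select when the prediction is $b$'' selects at least half of the first $N_k$ bits, and all but $o(N_k)$ of the selected bits equal $b$. Thus $B$ is not Church stochastic.
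\end{proof}

This answers \cite[Open Question~2.2]{idcPaper}. As noted in Section~\ref{sec:complexity}, the set we obtain is effectively bi-immune. So it also shows that an effectively bi-immune set need not compute a 1-random set, a point left open in \cite{EBI}.

Since our set is intrinsically normal, the choice of density $\frac12$ is not essential.

\begin{cor}\label{cor:alpha}
For every computable $\alpha\in(0,1)$, and every $h$ as in Theorem~\ref{thm:main}, there is a low set with intrinsic density $\alpha$ such that every set $B$ it computes has $C(B\upto n)\le2\log\log n+h(n)$ infinitely often.
\end{cor}
\begin{proof}
It suffices to show that an intrinsically normal set $A$ computes a set with intrinsic density $\alpha$. Take a computable sequence of rationals $\alpha_i\to\alpha$, and let
\begin{equation*}
Y=\Bigl\{i:\sum_{t<i}2^{-t-1}A(\langle i,t\rangle)<\alpha_i\Bigr\}.
\end{equation*}
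Fix $\ell$ and a computable injection $p$. The map $\ell i+t\mapsto\langle p(i),t\rangle$, for $t<\ell$, is a computable injection, so the blocks $(A(\langle p(i),t\rangle))_{t<\ell}$ are equidistributed. Since $p(i)\to\infty$, the upper and lower densities of $p^{-1}(Y)$ are both $\alpha+O(2^{-\ell})$. As $\ell$ was arbitrary, $\rho(p^{-1}(Y))=\alpha$.
\end{proof}

Combining Corollary~\ref{cor:noRandom} with Theorem~\ref{thm:dnc} and Corollary~\ref{cor:dimOne}, we see that neither of the bounds in \cite{idcPaper} is tight.

\begin{cor}
The class of degrees that compute a set with intrinsic density $\frac12$ properly contains the class of degrees that are high or compute a 1-random set, and is properly contained in the class of degrees that are high or DNC. Among the low degrees, it is incomparable with the class of degrees computing a set of effective Hausdorff dimension at least $s$, for every $s\in(0,1]$.
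\end{cor}

Our construction controls the jump, but does not provide computable bounds on the functions computed by $A$. This leaves a natural question.

\begin{openQuestion}
Can the set in Theorem~\ref{thm:main} have hyperimmune-free degree, instead of low degree?
\end{openQuestion}

\section{Intermediate intrinsic density in reverse mathematics}\label{sec:reverse}

For background on reverse mathematics, see \cite{SOSOA}. Astor \cite{idcPaper} used the weakly-represented families of \cite{weaklyRepresented} to formulate a principle $\mathbf{ID0}$, asserting the existence of infinite sets with intrinsic density 0. He proved it equivalent over $\RCA$ to a disjunction of $\mathbf{DNR}$ and $\mathbf{DOM}$, which assert the existence of DNC and dominating functions, respectively. The analogous principle for density $\frac12$ is as follows.

\begin{stmt}[$\IDH$]
Given a weakly-represented family of total functions, there is a set $A$ such that $\rho(p^{-1}(A))=\frac12$ for each injection $p$ in the family.
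\end{stmt}

We work only with $\omega$-models. There, each member of a weakly-represented family is computable from the representing set, and the total $X$-computable functions form such a family. So $\IDH$ holds exactly when, for each $X$ in the model, the model contains a set with intrinsic density $\frac12$ relative to $X$. Similarly, weak weak K\"onig's lemma ($\mathbf{WWKL}$) holds exactly when the model contains a 1-random set relative to each of its members. Relativizing the results recalled in the introduction, we see that in $\omega$-models, each of $\mathbf{WWKL}$ and $\mathbf{DOM}$ implies $\IDH$, which in turn implies $\mathbf{ID0}$.

To separate these principles, we must iterate our constructions while keeping \emph{unrelativized} complexity small.

\begin{defn}
A set $X$ is \emph{$a$-compressible} if, for every $b$ and every $X$-computable sequence of binary strings $\tau_k$ with $|\tau_k|\le N_k^b$, we have $C(\tau_k)\le ak$ for infinitely many $k$.
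\end{defn}

Computable sets are 1-compressible. If $X$ is $a$-compressible, then every $B\leT X$ has $C(B\upto N_k)\le ak$ infinitely often. Also, suppose that $(\tau_k)$ is only partial $X$-computable, and obeys the length bound for all large $k$ in its domain. Then there are infinitely many $k$ for which either $\tau_k$ is undefined or $C(\tau_k)\le ak$, since finitely many terms can be changed freely.

\begin{lem}\label{lem:iterate}
Let $X$ be low and $a$-compressible.
\begin{enumerate}
\item There is a set $A$, intrinsically normal relative to $X$, such that $X\oplus A$ is low and $(a+3)$-compressible.
\item There is a function $f$, DNC relative to $X$, such that $X\oplus f$ is low and $a$-compressible.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we repeat the proof of Theorem~\ref{thm:main} with large $\Pi^0_1(X)$ classes, using the oracle $X'\equiv_{\rm T}\0'$. Lemma~\ref{lem:effective} relativizes, and the other results of Section~\ref{sec:large} concern arbitrary closed classes. The first two kinds of task relativize directly. We replace the third by a task for each pair $(e,b)$.

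Let $I_k$ be the set of binary strings of length at most $N_k^b$. For $\tau\in I_k$, let $U_\tau=\{Y:\Phi_e^{X\oplus Y}(k)\downarrow=\tau\}$. We have $|I_k|\le2^n$ for $n=2N_k^b$, and $\lceil c_{2m}\log n\rceil^2=O(4^k)$. As before, search for a set $L_k\subseteq I_k$ of at most this size such that $P\setminus\bigcup_{\tau\in L_k}U_\tau$ is not $2m$-large. The map $k\mapsto L_k$ is partial $X$-computable, and for large $k$, the list $L_k$ is coded by a string of length at most $N_k^{b+1}$. So there are arbitrarily large $k$ such that $L_k$ is undefined or its code has complexity at most $ak$.

Consider such a $k$, sufficiently large. In the first case, Theorem~\ref{thm:helly} lets us ensure that $\Phi_e^{X\oplus A}(k)$ does not converge to a member of $I_k$. In the second, Lemma~\ref{lem:split} lets us ensure that it converges to a member of $L_k$, and so has complexity at most $ak+2k+O(\log k)\le(a+3)k$. Since $C$ is $\0'$-computable, $\0'$ can find an extension of one of these two kinds, with $k$ exceeding the current stage. Repeating each task infinitely often makes $X\oplus A$ $(a+3)$-compressible.

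For (2), we use a bushy-tree argument in the style of \cite{DNRWWKL}. Take conditions $(\sigma,B,w)$ as in Theorem~\ref{thm:dnc}, but with no bound $h$ and with $B$ c.e.\ in $X$. Start with the strings that are not DNC relative to $X$, and decide the jump as before. For the task $(e,b)$, let $\tau_k$ be the first $\tau\in I_k$ found such that
\begin{equation*}
D_\tau=\{\xi:\Phi_e^{X\oplus\xi}(k)\downarrow=\tau\}
\end{equation*}
is $w$-big above $\sigma$. Using $\0'$, find $k$ exceeding the current stage such that $\tau_k$ is undefined or $C(\tau_k)\le ak$. If $\tau_k$ is defined, extend into $D_{\tau_k}$ by (B2). If not, then by (B1) we may add $\bigcup_{\tau\in I_k}D_\tau$ to $B$, replacing $w$ by $w(|I_k|+1)$. Repeating each task infinitely often makes $X\oplus f$ $a$-compressible.
\end{proof}

\begin{thm}\leavevmode
\begin{enumerate}
\item There is an $\omega$-model of $\RCA+\IDH$ in which every set $B$ is low and satisfies $\liminf_n C(B\upto n)/\log\log n<\infty$. In particular, $\IDH$ does not imply $\mathbf{WWKL}\lor\mathbf{DOM}$ over $\RCA$.
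\item There is an $\omega$-model of $\RCA+\mathbf{DNR}$ containing no set with intermediate intrinsic density. In particular, $\mathbf{ID0}$ does not imply $\IDH$ over $\RCA$.
\end{enumerate}
\end{thm}
\begin{proof}
Starting from $X_0=\0$, apply Lemma~\ref{lem:iterate}(1) repeatedly to obtain low sets $X_{i+1}=X_i\oplus A_i$, where $A_i$ is intrinsically normal relative to $X_i$ and $X_i$ is $(3i+1)$-compressible. The sets computable from some $X_i$ form an $\omega$-model of $\RCA+\IDH$ with the stated properties. It contains no 1-random set and no high set, so both $\mathbf{WWKL}$ and $\mathbf{DOM}$ fail.

Iterating Lemma~\ref{lem:iterate}(2) instead gives an $\omega$-model of $\RCA+\mathbf{DNR}$, and hence of $\mathbf{ID0}$, in which every set $B$ is low and has $C(B\upto n)\le\log\log n$ infinitely often. By Theorem~\ref{thm:lower}, none of these sets has intermediate intrinsic density.
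\end{proof}

\end{document}
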